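\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}

\begin{document}

\title{An Elementary Proof of Rudenko's Exact Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Norms for polylogarithmic complexes}

Norm maps in Milnor $K$-theory are constructed from an exact sequence describing $K^M_n(k(t))$, due to Milnor and Tate \cite{M70}, \cite{BT}. Rationally, $K_n^M$ is the top cohomology group of Goncharov's polylogarithmic complex of weight $n$ \cite{G95}. Rudenko \cite{R} established the same exact sequence for the next cohomology group. From it he obtained norm maps and the strong Suslin reciprocity law conjectured in \cite{G05}.

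We give a short proof of Rudenko's sequence over an arbitrary field. It rests on the five-term relation and on linear algebra with polynomials of bounded degree. No result of algebraic $K$-theory is used.

\subsection{Definitions and the main result}

Let $F$ be a field. We write $\Lambda(F)$ for the exterior algebra of $F^\times\otimes\Q$. The $\Q$-vector space $B_2(F)$ has generators $\{x\}$, where $x\in F\setminus\{0,1\}$, and relations
\begin{gather}
\{x\}=-\{1-x\}=-\{1/x\},\label{two}\\
\{x\}-\{y\}=\left\{\frac xy\right\}+\left\{\frac{1-y}{1-x}\right\}+\left\{\frac{y(1-x)}{x(1-y)}\right\}\qquad(x\neq y).\label{five}
\end{gather}
We put $\{0\}=\{1\}=\{\infty\}=0$. Let $M(F)$ be the quotient of the right $\Lambda(F)$-module $B_2(F)\otimes\Lambda(F)$ by the module relations
\begin{equation}\label{trunc}
\{x\}\otimes x=0.
\end{equation}
By \eqref{two}, we also have $\{x\}\otimes(1-x)=0$ in $M(F)$. Consider the two-term complex
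$$
\B(F)=\bigl[M(F)\stackrel{\delta}{\lra}\Lambda(F)\bigr],\qquad \delta(\{x\}\otimes\omega)=(1-x)\wedge x\wedge\omega .
$$
It is graded by weight, with $F^\times$ in weight $1$ and $B_2(F)$ in weight $2$. Its part of weight $n$ is the \emph{truncated polylogarithmic complex} $\B_2(F,n)$ of \cite{R}. The kernel of $\delta$ in weight $n$ is denoted by $H^{n-1}_\G(F,\Q(n))$.

By a \emph{prime} we mean a monic irreducible polynomial $p\in k[t]$, that is, a closed point of $\mathbb{A}^1_k$. Its residue field is $k_p$, and its residue map $\partial_p$ is recalled in Section \ref{Sres}.

\begin{theorem}\label{main}
For every field $k$ and every $n\geq2$ there is an exact sequence
$$
0\lra H^{n-1}_\G(k,\Q(n))\lra H^{n-1}_\G(k(t),\Q(n))\stackrel{\oplus\partial_p}{\lra}\bigoplus_pH^{n-2}_\G(k_p,\Q(n-1))\lra0 .
$$
\end{theorem}

For $n\geq3$ this is \cite[Theorem 1.2]{R}. For $n=2$ the last term is zero, and we get the rational form of Suslin's theorem that $k$ and $k(t)$ have the same Bloch group \cite[Corollary 5.6]{Su}.

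In \cite{R} the case $n=2$ is an input. It comes from Suslin's description of $K_3^{\mathrm{ind}}$ and from Quillen's localization and homotopy theorems; see also \cite{dJ}. Direct arguments were known for algebraically closed $k$ (\cite{W}, \cite{Z}). For general $k$, Rudenko notes after \cite[Corollary 4.4]{R} that he could not obtain his generators of $B_2(k(t))$ without $K$-theory. We obtain them directly in Section \ref{S3}.

In characteristic zero, Bolbachan \cite{Bo} has identified $H^{n-1}_\G(F,\Q(n))$ with motivic cohomology. His argument uses the norm maps of \cite{R}, so it depends on Theorem \ref{main}.

\subsection{The structure of the article}

Section \ref{S2} reduces the theorem to three lemmas, which are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Like the proof in \cite{R}, ours is modelled on Milnor's. From \cite{R} we borrow the generators of $B_2(k(t))$, the vanishing of a symmetric pairing as the goal of Section \ref{S4}, the identity \eqref{swap}, and the lifting of a five-term relation by fractions of half degree.

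Besides the elementary treatment of weight two, there are three simplifications.
\begin{itemize}
\item We adjoin one prime at a time, as in Tate's computation of $K_2(\Q)$ \cite[\S11]{M71}. The filtration by support and \cite[\S7]{R} are then unnecessary.
\item The pairing vanishes because a function of three variables which is symmetric in one pair and antisymmetric in another is zero. This classical fact replaces the identity with seventeen squares in \cite[\S5.4]{R}.
\item We divide by an acyclic subcomplex before defining the co-residue, which becomes an ordinary homomorphism of modules. This removes the resolutions and the derived category of \cite[\S5]{R}, and the long computation of \cite[\S5.5]{R}.
\end{itemize}

\subsection{Notations and conventions}

An element of $F^\times$ and its image in $F^\times\otimes\Q$ are denoted by the same letter. We put $\deg0=-\infty$. A symbol $\{f/g\}$ means $0$ if $f$ or $g$ is zero. When a prime $p$ is fixed, $d$ is its degree, a bar denotes reduction modulo $p$, and $\wt a$ is the polynomial of degree $<d$ with residue $a\in k_p$.

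\section{The plan of the proof of Theorem \ref{main}}\label{S2}

\subsection{Residue map}\label{Sres}

The morphism $\partial_p\colon\B(k(t))\to\B(k_p)$ lowers the weight by one (\cite[\S1.14]{G95}, \cite[\S3.1]{R}). On $\Lambda(k(t))$ it is given by $\partial_p(\eta)=0$ and $\partial_p(p\wedge\eta)=\bar\eta$, where $\eta$ is a wedge product of units at $p$. On $M(k(t))$ it is given by
$$
\partial_p(\{x\}\otimes\omega)=\{\bar x\}\otimes\partial_p\omega,\qquad \bar x\in k_p\cup\{\infty\}.
$$
(Reduction respects \eqref{five}. If $\bar x\neq\bar y$, the result is an instance of \eqref{five} or follows from \eqref{two}. If $\bar x=\bar y$, one argument on the right reduces to $1$ and the other two terms cancel.)

The morphism $\B(k)\to\B(k(t))$ has a left inverse, namely $\omega\mapsto t\wedge\omega$ followed by $\partial_t$. We therefore regard $\B(k)$ as a direct summand of $\B(k(t))$.

\subsection{Filtration by primes}

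Choose a well-ordering $\prec$ of the primes in which primes of smaller degree come first. Fix a prime $p$. Let $U_p\subset k(t)^\times$ be the group generated by $k^\times$ and the primes $q\prec p$. It contains all nonzero polynomials of degree $<d$. Put
$$
V_p=U_p\otimes\Q,\qquad V_p^+=V_p\oplus\Q p,\qquad K_p=\ker\bigl(V_p\twoheadrightarrow k_p^\times\otimes\Q\bigr).
$$

Call $u\in U_p$ \emph{special} if $u=1$ or $1-u\in pU_p$. A special element lies in $K_p$ and satisfies
\begin{equation}\label{du}
\delta\{u\}\equiv p\wedge u\pmod{\Lambda^2V_p}.
\end{equation}
Special elements will come from the following observation:
\begin{equation}\label{div}
\text{a nonzero polynomial of degree $<2d$ divisible by $p$ lies in $pU_p$.}
\end{equation}
For example, \eqref{div} shows that the elements
$$
u(a,b)=\frac{\wt a\,\wt b}{\wt{ab}}\quad(a,b\in k_p^\times),\qquad\quad w_q=\frac q{q-p}\quad(q\prec p,\ \deg q=d)
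$$
are special. Let $\Gamma_p$ be the set of these elements.

\begin{lemma}\label{span}
The set $\Gamma_p$ spans $K_p$.
\end{lemma}

\begin{proof}
Let $W$ be the quotient of $V_p$ by the span of $\Gamma_p$. The rule $a\mapsto\wt a$ defines a linear map $k_p^\times\otimes\Q\to W$. It is onto, because a prime $q\prec p$ of degree $d$ has the same class as $q-p$. Reduction modulo $p$ is left inverse to this map, so reduction is injective on $W$.
\end{proof}

Let $B_p\subset B_2(k(t))$ be spanned by the symbols $\{x\}$ with $x\in k$ or $x\in\Gamma_q$ for some $q\prec p$. Define $B_p^+$ in the same way with $q\preceq p$. Let
$$
M_p\subset N_p\subset M_p^+
$$
be the images in $M(k(t))$ of $B_p\otimes\Lambda V_p$, of $B_p^+\otimes\Lambda V_p$ and of $B_p^+\otimes\Lambda V_p^+$, respectively. By \eqref{du} we have subcomplexes
$$
\F_p=[M_p\to\Lambda V_p]\ \subset\ \F_p^+=[M_p^+\to\Lambda V_p^+]\ \subset\ \B(k(t)).
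$$
The complex $\F_p$ is the increasing union of $\B(k)$ and the $\F_q^+$ with $q\prec p$. The map $\partial_p$ vanishes on $\F_p$ and on $N_p$. We identify $\Lambda V_p^+/\Lambda V_p$ with $p\wedge\Lambda V_p$.

\subsection{Reduction to three lemmas}

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] $B_2(k(t))$ is the union of the spaces $B_p^+$.
\item[(b)] If $z\in B_2(k(t))$ and $\delta z\in\Lambda^2V_p$, then $z\in B_p$.
\item[(c)] The symbol $\{u\}$ of every special $u\in U_p$ lies in $B_p^+$. There is a linear surjection $\beta\colon K_p\to B_p^+/B_p$ sending every special $u$ to the class of $\{u\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L2}
The map $\delta$ induces an isomorphism $N_p/M_p\to p\wedge K_p\wedge\Lambda V_p$.
\end{lemma}

\begin{lemma}\label{L3}
The map $\partial_p$ induces an isomorphism $M_p^+/N_p\to M(k_p)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
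We have $\Lambda(k_p)=\Lambda V_p/(K_p\wedge\Lambda V_p)$. Together with Lemma \ref{L3}, this shows that $\partial_p\colon\F_p^+/\F_p\to\B(k_p)$ is surjective with kernel
$$
[N_p/M_p\lra p\wedge K_p\wedge\Lambda V_p].
$$
The kernel is acyclic by Lemma \ref{L2}, so this morphism is a quasi-isomorphism.

By transfinite induction, $\F_p^+/\B(k)\to\bigoplus_{q\preceq p}\B(k_q)$ is a quasi-isomorphism for every $p$. Indeed, cohomology commutes with increasing unions, so the induction hypothesis gives the same statement for $\F_p/\B(k)\to\bigoplus_{q\prec p}\B(k_q)$, and the five lemma applies. By Lemma \ref{L1}(a) the complexes $\F_p^+$ exhaust $\B(k(t))$. Hence
$$
\oplus\partial_p\colon\B(k(t))/\B(k)\lra\bigoplus_p\B(k_p)
$$
is a quasi-isomorphism. Since $\B(k)$ is a direct summand of $\B(k(t))$, the theorem follows on taking the kernel of $\delta$ in weight $n$.
\end{proof}

\section{The group $B_2(k(t))$}\label{S3}

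\subsection{The five-term relation for vectors}

We use the usual dot and cross products on $F^3$, with indices taken modulo $3$. For $\va,\vb\in F^3$ with $\va\cdot\vb=0$ put
$$
\sigma(\va,\vb)=\left\{-\frac{a_1b_1}{a_2b_2}\right\}.
$$
This symbol is symmetric in $\va$ and $\vb$, is unchanged by rescaling either vector, and vanishes if some coordinate is zero. By \eqref{two} it is invariant under a cyclic shift of the indices.

\begin{lemma}
Suppose that $\va$ has no zero coordinate, and that $\vb,\vc$ are nonzero vectors orthogonal to $\va$. Then
\begin{equation}\label{vec}
\sigma(\va,\vb)-\sigma(\va,\vc)=\sum_{i=1}^3\left\{\frac{b_ic_{i+1}}{b_{i+1}c_i}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $b_i,c_i$ by $a_ib_i,a_ic_i$, we may assume $\va=(1,1,1)$. If no coordinate vanishes, rescale so that $\vb=(x,-1,1-x)$ and $\vc=(y,-1,1-y)$. Then \eqref{vec} is \eqref{five} if $x\neq y$, and is trivial if $x=y$. If some coordinate vanishes, antisymmetry in $\vb,\vc$ and cyclic symmetry let us assume $\vc=(0,-1,1)$. Then both sides equal $\{-b_2/b_3\}$.
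\end{proof}

The degree of a vector in $k[t]^3$ is the largest degree of its coordinates. Let $E_d\subset B_2(k(t))$ be spanned by the symbols $\sigma(\va,\vb)$ with $\va,\vb\in k[t]^3$ of degree $\leq d$. If $ff'-gg'=hh'$, then
\begin{equation}\label{fac}
\left\{\frac{ff'}{gg'}\right\}=\sigma\bigl((f,g,h),(f',-g',-h')\bigr).
\end{equation}
So this symbol lies in $E_d$ whenever the six polynomials have degree $\leq d$. In particular, the spaces $E_d$ exhaust $B_2(k(t))$. The space $E_0$ is spanned by the symbols of constants.

\subsection{Generators}

We lower the degree by applying \eqref{vec} with a vector of small degree. This is in the spirit of the reduction of modular symbols in \cite{AR}.

\begin{lemma}\label{gen}
For $d\geq1$, every element of $E_d$ is congruent modulo $E_{d-1}$ to a linear combination of symbols of two types:
\begin{enumerate}
\item[1)] $\{f_1f_2/f_3f_4\}$, where the $f_i$ are nonzero polynomials of degree $<d$, and $f_1f_2\equiv f_3f_4$ modulo some prime of degree $d$;
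\item[2)] $\{f/g\}$, where $f\neq g$ are monic polynomials of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a generator $\sigma(\va,\vb)$ of $E_d$ which is not in $E_{d-1}$. No coordinate is zero. Divide each vector by the greatest common divisor of its coordinates. One of them, say $\va$, still has degree $d$.

\emph{Case 1: $\deg\vb\leq d/2$.} Let $\ve\in k^3$ be the coefficient of $t^d$ in $\va$, and put $\vc=\va\times\ve$. Then $\deg\vc<d$. Also $\vc\neq0$, since otherwise the coordinates of $\va$ would have a common factor of degree $d$. We have
$$
\vb\times\vc=h\va,\qquad h=\vb\cdot\ve .
$$
From $t^dh=\vb\cdot(t^d\ve-\va)$ we get $\deg h<d/2$.

Apply \eqref{vec}. The numerator and denominator of the $i$-th term on the right differ by $ha_{i+2}$. If $a_{i+2}$ is irreducible of degree $d$, this term is zero or of type 1). Otherwise $a_{i+2}=gg'$ with $\deg g\leq d/2$ and $\deg g'<d$. Then $ha_{i+2}=(hg)g'$ is a product of two polynomials of degree $<d$, and the term lies in $E_{d-1}$ by \eqref{fac}.

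It remains to treat $\sigma(\va,\vc)$. It vanishes if $\vc$ has a zero coordinate. Otherwise, since $\va$ and $\ve$ are orthogonal to $\vc$, formula \eqref{vec} gives
$$
\sigma(\vc,\va)=\sigma(\vc,\ve)+\sum_{i=1}^3\left\{\frac{a_ie_{i+1}}{a_{i+1}e_i}\right\}.
$$
Here $\sigma(\vc,\ve)\in E_{d-1}$, and each term of the sum is zero or of type 2).

\emph{Case 2: $\vb$ is arbitrary.} Put $m=\lfloor d/2\rfloor$. There is a nonzero $\vc\in k[t]^3$ of degree $\leq m$ with $\va\cdot\vc=0$, because this is a system of $d+m+1$ homogeneous linear equations in $3(m+1)>d+m+1$ unknowns. As $\vb$ and $\vc$ are both orthogonal to $\va$, we have $\vb\times\vc=h\va$ for some $h\in k(t)$. The $a_i$ are coprime, so $h$ is a polynomial, and comparison of degrees gives $\deg h\leq m$. By \eqref{vec} and \eqref{fac},
$$
\sigma(\va,\vb)=\sigma(\va,\vc)+\sum_{i=1}^3\sigma\bigl((b_i,b_{i+1},a_{i+2}),(c_{i+1},-c_i,-h)\bigr).
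$$
Each term on the right lies in $E_{d-1}$ or is covered by Case 1.
\end{proof}

\subsection{Linearity}

\begin{lemma}\label{lin}
Let $p$ be a prime of degree $d$. There is a linear map
$$
\ell\colon V_p\lra B_2(k(t))/E_{d-1}
$$
such that $\ell(u)=\{u\}$ for all $u\in\Gamma_p$, and for all $u=f_1f_2/f_3f_4$ with $\bar u=1$ and $f_i$ nonzero polynomials of degree $<d$.
\end{lemma}

\begin{proof}
We compute modulo $E_{d-1}$. Let $x_i=f_i/g_i$, $i=1,2,3$, have the same residue, where $f_i,g_i$ are nonzero of degree $<d$. We claim that
$$
\{x_1/x_2\}+\{x_2/x_3\}+\{x_3/x_1\}=0 .
$$
This is clear if two of the $x_i$ coincide. Otherwise $\va=(\vf\times\vg)/p$ is a polynomial vector of degree $<d$ with no zero coordinate. By \eqref{vec} the sum equals $\sigma(\va,\vf)-\sigma(\va,\vg)$, which lies in $E_{d-1}$.

For $a,b,c\in k_p^\times$ take $x_1=\wt a$, $x_2=\wt{ab}/\wt b$ and $x_3=\wt{abc}/\wt{bc}$. With the notation $\gamma(a,b)=\{u(a,b)\}$, we get
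\begin{equation}\label{coc}
\gamma(a,bc)-\gamma(a,b)=\left\{\frac{\wt{ab}\;\wt{bc}}{\wt b\;\wt{abc}}\right\}.
\end{equation}
The right side is symmetric in $a$ and $c$. Since $\gamma$ is symmetric, this says that
$$
\gamma(a,b)+\gamma(ab,c)=\gamma(a,bc)+\gamma(b,c).
$$
Thus $\gamma$ is the cocycle of an abelian extension of $k_p^\times$ by a $\Q$-vector space. Such an extension splits, so $\gamma(a,b)=\lambda(a)+\lambda(b)-\lambda(ab)$ for some function $\lambda$ on $k_p^\times$.

If $f,g$ are nonzero polynomials with $\deg fg<d$, then $u(\bar f,\bar g)=1$, so $\lambda(\bar f\bar g)=\lambda(\bar f)+\lambda(\bar g)$. By unique factorization there is a linear map $\ell$ on $V_p$ with $\ell(f)=\lambda(\bar f)$ for all nonzero $f$ of degree $<d$. Its values on the primes $q\prec p$ of degree $d$ are still free, and we choose them so that $\ell(w_q)=\{w_q\}$.

Every fraction $u=f_1f_2/f_3f_4$ as in the statement, including $u(a,b)$, has the form shown on the right of \eqref{coc}. The left side of \eqref{coc} is then $\lambda(ab)+\lambda(bc)-\lambda(b)-\lambda(abc)=\ell(u)$.
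\end{proof}

\subsection{Proof of Lemma \ref{L1}}

(a) We show by induction on $d$ that $E_d$ lies in the span of the symbols $\{x\}$ with $x\in k$ or $x\in\Gamma_q$, $\deg q\leq d$. This is clear for $d=0$. For $d\geq1$ it is enough to treat the two types in Lemma \ref{gen}.

By Lemmas \ref{span} and \ref{lin}, a symbol of type 1) for a prime $p$ is congruent modulo $E_{d-1}$ to a combination of symbols $\{u\}$ with $u\in\Gamma_p$. Let $\{f/g\}$ be of type 2). If $f$ and $g$ are both reducible, it lies in $E_{d-1}$ by \eqref{fac}, because $\deg(f-g)<d$. Otherwise, after exchanging $f$ and $g$ if necessary, $g=p$ is prime and $f$ is either reducible or a prime preceding $p$. By \eqref{two},
$$
\{f/p\}=-\{f/(f-p)\}.
$$
The last symbol is of type 1) if $f$ is reducible, and equals $\{w_f\}$ if $f$ is prime. This completes the induction and proves (a).

(b) We have just shown that $E_{d-1}\subset B_p$ when $\deg p=d$. By Lemmas \ref{span} and \ref{lin}, the map $\ell$ therefore induces a linear surjection
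$$
\beta\colon K_p\lra B_p^+/B_p
$$
with $\beta(u)=\{u\}$ for $u\in\Gamma_p$. By \eqref{du} and linearity,
\begin{equation}\label{db}
\delta\beta(u)\equiv p\wedge u\pmod{\Lambda^2V_p}\qquad\text{for all }u\in K_p .
\end{equation}
Hence $\delta z\notin\Lambda^2V_p$ whenever $z\in B_p^+\setminus B_p$. This holds for every prime.

Now let $z\in B_2(k(t))\setminus B_p$. By (a) there is a first prime $q$ with $z\in B_q^+$. Then $q\succeq p$ and $z\notin B_q$. So $\delta z$ is not in $\Lambda^2V_q$, which contains $\Lambda^2V_p$.

(c) Let $u$ be special, and let $z\in B_p^+$ represent $\beta(u)$. By \eqref{du} and \eqref{db} we have $\delta(\{u\}-z)\in\Lambda^2V_p$. So $\{u\}-z\in B_p$ by (b).\qed

\section{Proof of Lemma \ref{L2}}\label{S4}

By Lemma \ref{L1}(c), there is a surjection of right $\Lambda V_p$-modules
$$
\varphi\colon K_p\otimes\Lambda V_p\lra N_p/M_p,\qquad u\otimes\omega\mapsto\beta(u)\otimes\omega .
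$$
By \eqref{db} it satisfies $\delta\varphi(u\otimes\omega)=p\wedge u\wedge\omega$. We must show that $\varphi$ kills the kernel of the multiplication $K_p\otimes\Lambda V_p\to\Lambda V_p$.

This kernel is the submodule generated by the tensors $u\otimes u$ with $u\in K_p$. To see it, choose an ordered basis $(v_i)$ of $V_p$ that begins with a basis of $K_p$. Modulo the submodule, $K_p\otimes\Lambda V_p$ is spanned by the tensors $v_{i_0}\otimes v_{i_1}\wedge\dots\wedge v_{i_s}$ with $v_{i_0}\in K_p$ and $i_0<i_1<\dots<i_s$. Their images in $\Lambda V_p$ are linearly independent.

So it suffices to prove that the symmetric bilinear pairing
$$
\langle u,v\rangle=\varphi(u\otimes v+v\otimes u)
$$
is zero on $K_p$. If $u$ is special, then $\langle u,u\rangle=2\{u\}\otimes u=0$ by Lemma \ref{L1}(c) and \eqref{trunc}. Therefore $\langle u,v\rangle=0$ whenever $u$, $v$ and $u/v$ are all special.

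For $r\in k_p^\times$, let $X_r$ be the set of fractions $f/g$ with residue $r$, where $f,g\in U_p$ are polynomials with $\deg f\leq d$ and $\deg g<d$. By \eqref{div}, the ratio of any two elements of $X_r$ is special. Let $W_r\subset K_p$ be the span of these ratios. It is spanned by the elements $x/\wt r$ with $x\in X_r$, which are special and have special ratios. Consequently
\begin{equation}\label{iso}
\langle W_r,W_r\rangle=0 .
\end{equation}

For $a,b,c\in k_p^\times$ we have
$$
\frac{u(a,b)}{u(c,b)}=\frac{\wt a/\wt c}{\wt{ab}/\wt{cb}}\in W_{a/c}.
$$
Taking $c=1$ gives $u(a,b)\in W_a$. Each $w_q$ lies in every $W_r$: it is the ratio of $q/g$ and $(q-p)/g$, where $g$ is the polynomial of degree $<d$ with residue $\bar q/r$. By \eqref{iso}, $w_q$ is orthogonal to all of $\Gamma_p$.

By Lemma \ref{span}, it remains to show that for fixed $e\in k_p^\times$ the function
$$
T(a,b,c)=\langle u(a,b),u(c,e)\rangle
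$$
vanishes. It is symmetric in $a$ and $b$. By \eqref{iso} we have $T(a,b,a)=T(c,b,c)=0$, and hence
$$
0=\left\langle\frac{u(a,b)}{u(c,b)},\frac{u(a,e)}{u(c,e)}\right\rangle=-T(a,b,c)-T(c,b,a).
$$
Thus $T(a,b,c)=T(b,a,c)=-T(c,a,b)$. Applying this three times gives $T=-T$, so $T=0$.\qed

\section{Co-residue map and the proof of Lemma \ref{L3}}\label{S5}

We compute in the right $\Lambda V_p$-module $C=M_p^+/N_p$. It is generated by the classes of $z\otimes p$ with $z\in B_p^+$. If $u\neq1$ is special, then $\{u\}\in B_p^+$ by Lemma \ref{L1}(c), and
$$
\{u\}\otimes p=-\{u\}\otimes\frac{1-u}p\in N_p .
$$
Hence
\begin{equation}\label{kill}
\{u\}\otimes p=0\ \text{ in $C$ for every special $u$.}
\end{equation}

\subsection{Independence of the lift}

Call $x$ \emph{moderate} if $x,1-x\in U_p$ and $x=f/g$ for polynomials $f,g\in U_p$ with $\deg f<2d$ and $\deg g\leq d$. For such $x$ we have $\bar x\neq0,1$, and $\{x\}\in B_p$ by Lemma \ref{L1}(b). For $r\in k_p\setminus\{0,1\}$ the polynomial $\wt r$ is moderate, and we put
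$$
[r]=\{\wt r\}\otimes p\in C .
$$

\begin{lemma}\label{lift}
If $x$ is moderate, then $\{x\}\otimes p=[\bar x]$ in $C$.
\end{lemma}

\begin{proof}
Write $x=f/g$ as above, and let $y$ be the polynomial of degree $<d$ with $\bar y=\bar x$. We may assume $x\neq y$. By \eqref{div}, $x-y=(f-gy)/g$ lies in $pU_p$. The three arguments on the right of \eqref{five} lie in $U_p$. Subtracting them from $1$ gives
$$
\frac{y-x}y,\qquad\frac{y-x}{1-x},\qquad\frac{x-y}{x(1-y)},
$$
so all three are special. Now use \eqref{kill}.
\end{proof}

All elements other than $0$ and $1$ of $k$, and of $\Gamma_q$ for $q\prec p$, are moderate. The elements of $\Gamma_p$ are special. By Lemma \ref{lift} and \eqref{kill}, the module $C$ is therefore generated by the elements $[r]$.

\subsection{The action of $\Lambda(k_p)$}

Multiply \eqref{five} by $\frac xy\wedge\frac{1-x}{1-y}$. The three terms on the right vanish by \eqref{trunc}. Since $\{x\}$ is killed by $x$ and $1-x$, and likewise for $\{y\}$, what remains is
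\begin{equation}\label{swap}
\{x\}\otimes(1-y)\wedge y=\{y\}\otimes(1-x)\wedge x .
\end{equation}
Take $x=\wt r$ and $y=u\in\Gamma_p\setminus\{1\}$. Then
$$
\{x\}\otimes p\wedge u=\{u\}\otimes(1-x)\wedge x-\{x\}\otimes\frac{1-u}p\wedge u\ \in N_p .
$$
By Lemma \ref{span}, the space $K_p$ kills the generators $[r]$. Since $\Lambda V_p$ is graded commutative, $K_p$ kills $C$. So $C$ is a module over $\Lambda V_p/(K_p\wedge\Lambda V_p)=\Lambda(k_p)$.

\subsection{Co-residue map}

We check that the elements $[r]$ satisfy the relations \eqref{two}, \eqref{five} and \eqref{trunc} which define the $\Lambda(k_p)$-module $M(k_p)$. Relation \eqref{trunc} holds because $\{\wt r\}\otimes p\wedge\wt r=0$. Relations \eqref{two} follow from Lemma \ref{lift}, as $1-\wt r$ and $1/\wt r$ are moderate.

For \eqref{five} we use Thue's lemma: every $r\in k_p^\times$ is the residue of a fraction $f/g$ with $\deg f\leq d/2$ and $\deg g<d/2$. Indeed, such pairs $(f,g)$ form a space of dimension $d+1$ over $k$, so some nonzero pair satisfies $\bar f=r\bar g$. Both degrees are less than $d$, so $\bar f$ and $\bar g$ are nonzero.

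Given distinct $r,s\in k_p\setminus\{0,1\}$, choose lifts $x=f/g$ and $y=f'/g'$ of this kind. The arguments in \eqref{five} are
$$
\frac fg,\qquad\frac{f'}{g'},\qquad\frac{fg'}{f'g},\qquad\frac{g(g'-f')}{g'(g-f)},\qquad\frac{f'(g-f)}{f(g'-f')}.
$$
Their numerators and denominators lie in $U_p$ and have degree $\leq d$. In each fraction the numerator and denominator differ, up to sign, by $g-f$, $g'-f'$ or $fg'-f'g$. These polynomials are nonzero of degree $<d$, so they also lie in $U_p$. Thus all five arguments are moderate. Multiplying \eqref{five} by $p$ and applying Lemma \ref{lift}, we obtain the five-term relation for $[r]$ and $[s]$.

We have therefore defined a surjective homomorphism of $\Lambda(k_p)$-modules
$$
c_p\colon M(k_p)\lra C,\qquad\{r\}\mapsto[r].
$$
Since $\partial_p(\{\wt r\}\otimes p\wedge\omega)=\{r\}\otimes\bar\omega$ for $\omega\in\Lambda V_p$, the composition $\partial_p\circ c_p$ is the identity. Hence $c_p$ and $\partial_p$ are mutually inverse. This proves Lemma \ref{L3} and completes the proof of Theorem \ref{main}.\qed

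\end{document}
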